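\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{pbm}{Problem}
\newtheorem{question}{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\RU}{\mathbb U}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\numberwithin{equation}{section}

\begin{document}

\title[Chaos and frequent hypercyclicity on Banach spaces]{Linear chaos and frequent hypercyclicity on general Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a chaotic operator which is neither $\U$-frequently hypercyclic nor distributionally chaotic on every complex separable Banach space that can be split indefinitely into direct summands, in particular on every such space with an unconditional decomposition. This does not extend to all spaces supporting a chaotic operator: we build a Banach space on which chaotic operators exist and are all frequently hypercyclic and distributionally chaotic. We also show that every chaotic operator has arbitrarily small compact perturbations which are frequently hypercyclic. This answers a question of Menet for complex spaces.
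\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex separable infinite-dimensional Banach space and $T$ a bounded operator on $X$. A vector $x$ is \emph{hypercyclic} for $T$ when the set $N(x,U)=\{n\ge0:T^nx\in U\}$ is non-empty for each non-empty open set $U$. If some $x$ makes all these sets of positive lower density, $T$ is called \emph{frequently hypercyclic} \cite{BG1}. Using the upper density instead gives \emph{$\U$-frequent hypercyclicity} \cite{Sh2}. The operator $T$ is \emph{chaotic} if it has a hypercyclic vector and a dense set of periodic points. It is \emph{mixing} if, for all non-empty open sets $U$ and $V$, $T^nU$ meets $V$ for all large $n$. Finally, $T$ is \emph{distributionally chaotic} if there are $\eps>0$ and an uncountable set $\Gamma$ such that, for distinct $x,y\in\Gamma$, the set $\{n:\|T^n(x-y)\|<\tau\}$ has upper density $1$ for every $\tau>0$ and lower density $0$ for $\tau=\eps$. We refer to \cite{BM} for background.

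Bayart and Grivaux \cite{BG2} asked whether chaos implies frequent hypercyclicity. Menet \cite{Me} showed that it does not: $c_0$ and $\ell^p$, $1\le p<\infty$, carry chaotic operators which are neither $\U$-frequently hypercyclic nor distributionally chaotic. Grivaux, Matheron and Menet \cite{GMM} then found chaotic and mixing operators on $\ell^2$ which are not $\U$-frequently hypercyclic. Ernst, Esser and Menet \cite{EEM} replaced the upper density by weighted upper densities, on $\ell^1$. All these examples are perturbations of weighted shifts, and they rely on the geometry of the canonical basis.

On a general space, existence is itself an issue. Hereditarily indecomposable spaces support no chaotic operator \cite{BMP} and no frequently hypercyclic operator \cite{Sh2}. On the other hand, de la Rosa, Frerick, Grivaux and Peris \cite{DFGP} obtained an operator with both properties on every space with an unconditional Schauder decomposition. The two questions that close \cite{Me} concern this situation.

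\begin{pbm}\label{pb1}
Which spaces carry a chaotic operator that fails to be $\U$-frequently hypercyclic, frequently hypercyclic or distributionally chaotic?
\end{pbm}

\begin{pbm}\label{pb2}
Can a Banach space carry a chaotic operator without carrying any frequently hypercyclic one?
\end{pbm}

We call $X$ \emph{splittable} if there are non-zero closed subspaces $X_s$, indexed by the finite words $s$ on $\{0,1\}$, with $X_\emptyset=X$ and $X_s=X_{s0}\oplus X_{s1}$. By Claim~\ref{split} below, this holds in each of the following cases:
\begin{itemize}
\item $X$, or a complemented subspace of $X$, has an unconditional Schauder decomposition;
\item $X$ is isomorphic to $X\oplus X$;
\item the spectrum of some operator on $X$ has uncountably many components.
\end{itemize}
Our first result extends Menet's theorem to all these spaces, with a stronger conclusion.

\begin{theorem}\label{thmA}
Let $X$ be splittable and let $1\le L(N)\le N$ with $L(N)\to\infty$. There is a bounded operator $A$ on $X$ such that $T=e^A$ is chaotic and has the following properties.
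\begin{enumerate}
\item[(a)] For every hypercyclic vector $x$ and every $R>0$,
\[\lim_{N\to\infty}\ \max_I\frac{\#\{n\in I:\|T^nx\|\le R\}}{\#I}=0,\]
where $I$ runs over the intervals of integers in $[0,N]$ with $\#I\ge L(N)$.
\item[(b)] For every $x\ne0$ there is $\tau>0$ such that $\{n:\|T^nx\|\ge\tau\}$ has positive lower density.
\end{enumerate}
In particular, $T$ is neither $\U$-frequently hypercyclic nor distributionally chaotic.
\end{theorem}

Our second result shows that the answer to Problem~\ref{pb2} is negative.

\begin{theorem}\label{thmB}
If $T$ is a chaotic operator on $X$ and $\eps>0$, there is a compact operator $K$ with $\|K\|<\eps$ such that $T+K$ is chaotic, mixing and frequently hypercyclic.
\end{theorem}

One would like the answer to Problem~\ref{pb1} to be: all spaces that support a chaotic operator. Our third result shows that this is false, for each of the three properties.

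\begin{theorem}\label{thmC}
There is a Banach space with a Schauder basis which supports chaotic operators, and on which every chaotic operator is frequently hypercyclic, mixing and distributionally chaotic.
\end{theorem}

We write $u\otimes g$ for the operator $x\mapsto g(x)u$, and $\RU$ for the set of roots of unity. Recall that the periodic points of an operator form the span of its eigenvectors with eigenvalue in $\RU$.

\section{Proof of Theorem~\ref{thmA}}

As in \cite{DFGP}, we perturb a diagonal operator. From \cite{Me} we keep the principle that a remote coordinate may influence the first ones only if it makes the orbit large most of the time. Here this is achieved with blocks of dimension two, so that no shift is needed.

\subsection{Splittable spaces}

\begin{claim}\label{split}
The spaces listed before Theorem~\ref{thmA} are splittable. A closed hyperplane of a splittable space is splittable.
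\end{claim}

\begin{proof}
If $Y$ is splittable, so is $Y\oplus Z$: add $Z$ to $Y_s$ for $s=\emptyset,0,00,\dots$. The closed hyperplanes of $Y=Y_0\oplus Y_1$ are mutually isomorphic, and one of them contains $Y_1$ as a complemented subspace. They are therefore splittable.

For an unconditional decomposition, split the index set repeatedly into two infinite sets. The case $X\simeq X\oplus X$ is clear. Finally, a compact subset of $\C$ with uncountably many components is the disjoint union of two such sets, because its components form an uncountable totally disconnected compact metric space. We then apply the Riesz decomposition repeatedly.
\end{proof}

\subsection{Construction of the operator $T$}

At each moment of the construction we have an operator, a finite biorthogonal system $(e_k,e_k^*)$ with $\|e_k^*\|=1$, and a decomposition
\[X=F\oplus Y_1\oplus\dots\oplus Y_r,\qquad F=\operatorname{span}(e_k).\]
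We call the spaces $Y_j$ \emph{cells}, and we maintain the following properties.
\begin{itemize}
\item The cells are splittable, and the $e_k^*$ vanish on them.
\item On each cell the operator is a scalar $i\omega$ with $\omega\in2\pi\Q$.
\item $F$ has a basis $\V$ of eigenvectors, and each of their eigenvalues is the scalar of some cell.
\end{itemize}
We start with $A_0=0$, $F=\{0\}$ and the single cell $X$.

To \emph{extract} from a cell $Y$ means the following. We choose $e_k\in Y$ and a functional $e_k^*$ of norm $1$, vanishing on $F$ and on the other cells, with $e_k^*(e_k)=1$. We add this pair to the system, add $e_k$ to $\V$, and replace $Y$ by $Y\cap\ker e_k^*$. By Claim~\ref{split}, the properties above are preserved.

Fix a dense sequence $(x_l)_{l\ge1}$ of non-zero vectors and a sequence $(x_l^*)_{l\ge1}$ of functionals separating the points of $X$. Step $l$ begins with some extractions. We first extract multiples of the non-zero components of $x_l$ in the cells, so that $x_l\in F$. From each cell on which $x_l^*$ is not zero, we then extract with $e_k^*$ proportional to $x_l^*$ on that cell. Now $x_l^*$ vanishes on all cells, so it is a combination of the $e_k^*$.

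Next we select $u_l\in\V$. We do this in such a way that each vector which ever enters $\V$ is selected infinitely often. Let $i\omega_l$ be the eigenvalue of $u_l$. We split a cell with scalar $i\omega_l$ into three cells $Y,Y',Y''$, and we let $Q',Q''$ be the projections onto $Y',Y''$ along the other summands. We extract a pair $(y_l,y_l^*)$ from $Y'$ and a pair $(w_l,w_l^*)$ from $Y''$. Set
\[b_l=l\|w_l\|,\qquad c_l=b_l\|u_l\|,\qquad a_l=8^lc_l.\]
Choose an integer $q_l\ge2^l$ so large that $\theta_l=2\pi/q_l$ satisfies $\theta_l(\|Q'\|+a_l\|y_l\|)\le2^{-l}$. Then choose a multiple $t_l$ of $l!\,q_l$ with $\omega_lt_l\in2\pi\Z$, so large that $\nu_l=\pi/t_l$ satisfies
\begin{gather}
\nu_l(\|Q'\|+\|Q''\|+c_l)\le4^{-l},\label{nu}\\
L(N)\ge q_l\quad\text{whenever}\quad 2^lc_l\nu_lN\ge1.\label{window}
\end{gather}
We define
\[A_l=A_{l-1}+i(\nu_l+\theta_l)Q'+i\nu_lQ''+i(\theta_la_ly_l-\nu_lb_lu_l)\otimes w_l^*.\]
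The vectors $y_l$ and $w_l-a_ly_l-b_lu_l$ are eigenvectors of $A_l$, with eigenvalues $i(\omega_l+\nu_l+\theta_l)$ and $i(\omega_l+\nu_l)$. These are the scalars of the cells left from $Y'$ and $Y''$. In $\V$ we replace $w_l$ by $w_l-a_ly_l-b_lu_l$. This ends step $l$.

Since $\|A_l-A_{l-1}\|\le2^{1-l}$, the operators $A_l$ converge to some $A$, and we let $T=e^A$. The space $D$ spanned by all the $e_k$ is dense, and the $e_k^*$ separate the points of $X$. Later steps do not change the operator on $F$. Hence $D$ is spanned by $\V$ and consists of periodic points of $T$. Every $e_k$ other than the $w_l$ is an eigenvector of $T$, and
\begin{equation}\label{orbitw}
T^nw_l=e^{i(\omega_l+\nu_l)n}\big(w_l+a_l(e^{i\theta_ln}-1)y_l+b_l(e^{-i\nu_ln}-1)u_l\big).
\end{equation}

\subsection{$T$ is chaotic}

The following way of adding return times comes from \cite{Me}.

\begin{claim}\label{trans}
For every $v\in D$, $p\ge1$ and $\eps>0$, there are $z\in D$ and a positive multiple $n$ of $p$ such that $\|z\|<\eps$ and $\|T^nz-v\|<\eps$.
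\end{claim}

\begin{proof}
The vectors $v$ with this property are stable under scalar multiplication. By \eqref{orbitw}, the vector $z=w_l/(2b_l)$, of norm $1/(2l)$, satisfies $T^{t_l}z=u_l-z$. So every $v\in\V$ has the property.

It remains to treat the sum of two such vectors $v$ and $v'$. Take $(z,n)$ for $v$ and $\eps/2$, where $n$ is a multiple of $p$ and of the period of $v'$. Then take $(z',n')$ for $v'$ and $\eps/(2+2\|T^n\|)$, where $n'$ is a multiple of $p$ and of the period of $z$. We conclude with the identity
\[T^{n+n'}(z+z')-(v+v')=(T^nz-v)+T^n(T^{n'}z'-v').\qedhere\]
\end{proof}

Given $x,y\in D$, apply Claim~\ref{trans} with $v=x-y$ and with $p$ the period of $y$. Then $y+z$ is close to $y$ and $T^n(y+z)$ is close to $x$. So $T$ is topologically transitive, and therefore chaotic.

\subsection{$T$ is neither $\U$-frequently hypercyclic nor distributionally chaotic}

By \eqref{orbitw}, there are $\lambda_k\in\RU$ such that
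\begin{equation}\label{coord}
\begin{split}
e_k^*(T^nx)=\lambda_k^ne_k^*(x)+\sum_{l\ge1}w_l^*(x)e^{i(\omega_l+\nu_l)n}\big(&a_l(e^{i\theta_ln}-1)e_k^*(y_l)\\
&+b_l(e^{-i\nu_ln}-1)e_k^*(u_l)\big)
\end{split}
\end{equation}
for $x\in D$. At most one of the numbers $e_k^*(y_l)$ is non-zero, and $\sum c_l\nu_l<\infty$. So \eqref{coord} extends by continuity to every $x\in X$.

\begin{claim}\label{dicho}
Let $x\ne0$. Either every sequence $(e_k^*(T^nx))_n$ is a uniform limit of periodic sequences, or the limit in \textup{(a)} is $0$ for every $R$.
\end{claim}

\begin{proof}
Let
\[\mu(N)=\max_{l\ge1}\ 2^lc_l|w_l^*(x)|\min(2,\nu_lN).\]
The maximum exists by \eqref{nu}, and $\mu$ is non-decreasing. For $n\le N$, the term of \eqref{coord} containing $u_l$ has modulus at most $2^{-l}\mu(N)$. If $\mu$ is bounded, the series converges uniformly in $n$, and we are in the first case.

Suppose that $\mu(N)\to\infty$, and let $l=l(N)$ attain the maximum. Then $l(N)\to\infty$ and $a_l|w_l^*(x)|\ge4^l\mu(N)/2$. Applying \eqref{coord} to $y_l^*$, we get for $n\le N$
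\[\|T^nx\|\ge\tfrac12\,4^l\mu(N)\,|e^{i\theta_ln}-1|-\mu(N)-\|x\|.\]
If $\dist(n,q_l\Z)\ge2^{-l}q_l$, then $|e^{i\theta_ln}-1|\ge4\cdot2^{-l}$, and so $\|T^nx\|\ge\mu(N)-\|x\|$. The other integers $n$ form a proportion at most $6\cdot2^{-l}$ of any interval with at least $q_l$ elements. Finally, once $\mu(N)\ge\|x\|$ we have $2^lc_l\nu_lN\ge1$, so $L(N)\ge q_l$ by \eqref{window}. We are thus in the second case.
\end{proof}

The coordinates of a dense orbit are unbounded, so Claim~\ref{dicho} gives (a). In the second case of the claim, (b) follows by taking $I=[0,N]$. In the first case, pick $k$ with $e_k^*(x)\ne0$. There is $p\ge1$ such that $|e_k^*(T^{pn}x)|\ge|e_k^*(x)|/2$ for all $n$, and (b) holds again.

By (a), a dense orbit visits the unit ball with density $0$, so $T$ is not $\U$-frequently hypercyclic. Applying (b) to a difference $x-y$ shows that $T$ is not distributionally chaotic.\qed

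\section{Proof of Theorem~\ref{thmB}}

\subsection{A criterion for frequent hypercyclicity}

Let $Tu=\lambda u$ with $u\ne0$. A \emph{chain} above $u$ is a finite or infinite sequence $(u_k)$ with $u_0=u$ and $(T-\lambda)u_k=u_{k-1}$. We call $u$ \emph{regular} if $\lambda\in\RU$ and if, for some $C$, there is an infinite chain above $u$ with $\|u_k\|\le C^kk!$ for all $k\ge1$. When $\lambda\in\RU$ and $T-\lambda$ is onto, the open mapping theorem gives a chain with $\|u_k\|\le C^k$, so $u$ is regular.

\begin{claim}\label{crit}
If the regular eigenvectors of $T$ span a dense subspace $D$, then $T$ is chaotic, mixing and frequently hypercyclic.
\end{claim}

\begin{proof}
Let $u$ be regular and $\zeta_n=\lambda^{1-n}u_1/n$. Then $\zeta_n\to0$, $T^n\zeta_n\to u$ and $T^n(u-\lambda^n\zeta_n)\to0$. By linearity $T$ is mixing, and hence chaotic.

We next show that the orbit of $u$ can be modulated slowly. Integration by parts gives, for $k\ge1$ and $t\ge0$,
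\[\frac{d^k}{dt^k}\cos\sqrt t=\frac{(-1)^k}{2^{2k-1}(k-1)!}\int_0^1(1-s^2)^{k-1}\cos(s\sqrt t)\,ds.\]
Let $g(n)=\cos(\omega\sqrt n)$ and $\Delta g(n)=g(n+1)-g(n)$. For $k\ge1$ it follows that $|\Delta^kg(n)|\le\omega^{2k}/k!$ and that $\Delta^kg(n)\to0$ as $n\to\infty$. If $C\omega^2<1$, the vector $z=\sum_{k\ge0}\Delta^kg(0)\lambda^ku_k$ is well defined. By induction, $T^nz=\lambda^n\sum_{k\ge0}\Delta^kg(n)\lambda^ku_k$. Hence $\|T^nz-\cos(\omega\sqrt n)T^nu\|$ is at most $\sum_{k\ge1}(C\omega^2)^k$, and it tends to $0$ as $n\to\infty$. By linearity we obtain the following statement.

\smallskip
\noindent$(*)$ \emph{Let $y\in D$, let $\psi$ be a cosine polynomial and let $\eps>0$. For every small $\omega>0$ there is $z\in X$ such that $\|T^nz-\psi(\omega\sqrt n)T^ny\|$ is at most $\eps$ for all $n\ge0$ and tends to $0$.}
\smallskip

Let $(y_m)_{m\ge1}\subset D$ be dense, let $p_m$ be a period of $y_m$, and let $M_m=\max_n\|T^ny_m\|$. Write $\langle s\rangle=\dist(s,\pi+2\pi\Z)$. We make the following choices by induction on $m$.
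\begin{itemize}
\item Take $\eta_m\in(0,1)$ with $\eta_m\le2^{-m}d_l/14$ for all $l<m$. The numbers $d_l$ are defined in the last item.
\item Take $\psi_m(s)=\sin^{2r}(s/2)$, with $r\ge1$ so large that $M_m\psi_m(s)\le2^{-m}$ when $\langle s\rangle\ge\eta_m$.
\item Take $\omega_m\le\sqrt{\eta_m}$ such that $\omega_l/\omega_m$ is an even integer for all $l<m$, and so small that $(*)$ provides a vector $z_m$ for $y_m$, $\psi_m$, $\omega_m$ and $\eps=2^{-m}$.
\item If $\langle\omega_ms\rangle=0$, then $\psi_m(\omega_ms)=1$ and $\psi_l(\omega_ls)=0$ for $l<m$. So there is $\delta_m>0$ such that
\[\sum_{l<m}M_l\psi_l(\omega_l\sqrt n)+M_m\big(1-\psi_m(\omega_m\sqrt n)\big)\le2^{-m}\]
on the set $A_m=\{n\in p_m\N:\langle\omega_m\sqrt n\rangle<\delta_m\}$. This set has a density $d_m>0$, because $(c\sqrt k)_k$ is equidistributed modulo $1$ for $c>0$.
\end{itemize}

Let $B_m=\{n:\langle\omega_m\sqrt n\rangle<\eta_m\}$. It consists of the integers in successive intervals of lengths $4\pi(2j+1)\eta_m/\omega_m^2\ge1$, $j\ge0$. The $j$-th interval starts after $4(j+1)^2/\omega_m^2$. Hence $\#(B_m\cap[0,N])\le7\eta_mN$ for every $N$. So $A_m\setminus\bigcup_{l>m}B_l$ has lower density at least $d_m/2$.

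Since $\psi_m(0)=0$, we have $\|z_m\|\le2^{-m}$, and we can let $x=\sum z_m$. As $n\to\infty$ in $A_m\setminus\bigcup_{l>m}B_l$,
\[\|T^nx-y_m\|\le o(1)+2^{-m}+\sum_{l>m}2^{1-l}=o(1)+3\cdot2^{-m}.\]
Thus the orbit of $x$ visits every non-empty open set with positive lower density.
\end{proof}

\subsection{Perturbations of finite rank}

Let $\PP$ be the class of operators on $X$ whose periodic points are dense and whose adjoint has no eigenvalue. Chaotic operators belong to $\PP$ (see \cite[Chapter 1]{BM}).

\begin{claim}\label{classP}
\begin{enumerate}
\item[(i)] $T\in\PP$ if and only if, for every finite set $\Lambda$, the eigenvectors of $T$ with eigenvalue in $\RU\setminus\Lambda$ span a dense subspace.
\item[(ii)] Let $T\in\PP$, and let the range of $K$ lie in a finite-dimensional $T$-invariant subspace $G$. If $(T+K)^*$ has no eigenvalue, then $T+K\in\PP$.
\item[(iii)] Let $T\in\PP$, and let $F$ be spanned by finitely many eigenvectors of $T$ with distinct eigenvalues. Among the operators $K$ with $K(X)\subset F\subset\ker K$, those with $T+K\in\PP$ are dense.
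\end{enumerate}
\end{claim}

\begin{proof}
(i) If $T\in\PP$, then $\prod_{\lambda\in\Lambda}(T-\lambda)$ has dense range, and it maps the periodic points into the span in question. Conversely, an eigenvector of $T^*$ for $\lambda$ annihilates the eigenvectors of $T$ for all other eigenvalues.

(ii) Let $q$ be the characteristic polynomial of $(T+K)|_G$. If $Tv=\mu v$, then $(T+K-\mu)v\in G$, so $q(T+K)v\in\ker(T+K-\mu)$. Thus $q(T+K)$, which has dense range, maps the periodic points of $T$ to periodic points of $T+K$.

(iii) Let $Tv_j=\lambda_jv_j$ be the given eigenvectors, and write $K=\sum v_j\otimes g_j$ with $g_j\in F^\perp$. An eigenvector $f$ of $(T+K)^*$ cannot vanish on $F$, since it would then be an eigenvector of $T^*$. So its eigenvalue is some $\lambda_j$. After normalization, $f(v_k)=\delta_{jk}$ for all $k$, and $g_j=(\lambda_j-T^*)f$. Now the set $\{(\lambda_j-T^*)f: f(v_k)=\delta_{jk}\text{ for all }k\}$ is an affine subspace of $F^\perp$ which misses $0$, so it has empty interior in $F^\perp$. We move each $g_j$ slightly out of it and apply (ii).
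\end{proof}

We now fix a chaotic operator $T$, a number $\eps>0$ and a dense sequence $(x_k)$. Let $\Lambda_0$ be the set of $\lambda\in\RU$ such that $T-\lambda$ is not upper semi-Fredholm. Equivalently, $T-\lambda$ is bounded below on no closed subspace of finite codimension. Compact perturbations of $T$ do not change $\Lambda_0$. We also recall that, for each finite-dimensional subspace $F$, there is a closed subspace $M(F)$ of finite codimension such that $\dist(y,F)\ge\|y\|/3$ for all $y\in M(F)$.

\subsection{Enlarging the eigenspaces}

\begin{claim}\label{kernels}
There is $T'\in\PP$ such that $T'-T$ is compact, $\|T'-T\|\le\eps$, and $\ker(T'-\lambda)$ is infinite-dimensional for every $\lambda\in\Lambda_0$.
\end{claim}

\begin{proof}
We may assume that $\Lambda_0\ne\emptyset$. Let $(p_k)_{k\ge1}$ run infinitely often through each element of $\Lambda_0\times\N$. Let $k^+$ be the next index after $k$ with $p_{k^+}=p_k$, and let $\eta_k=2^{-k}/100$.

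Starting from $T_0=T$ and $F_0=\{0\}$, we construct operators $T_k\in\PP$, increasing subspaces $F_k$ and vectors $v_k\in F_k$. The difference $T_k-T_{k-1}$ will have finite rank and vanish on $F_{k-1}$. The space $F_k$ will be spanned by finitely many eigenvectors of $T_k$ with distinct eigenvalues in $\RU$. If $\lambda$ is the first component of $p_k$, we require
\begin{equation}\label{err}
\|(T_k-\lambda)v_k\|<\eps2^{-k^+}\eta_{k^+}/3.
\end{equation}

At step $k$, take a unit vector $y\in M(F_{k-1})$ for which $\|(T_{k-1}-\lambda)y\|$ is as small as we need. Take $y^*\in F_{k-1}^\perp$ with $y^*(y)=1$ and $\|y^*\|\le3$. If $p_k$ occurs for the first time, let $T_k=T_{k-1}$ and $v=y$. If $k=j^+$, let
\[K=-\eta_k^{-1}(T_{k-1}-\lambda)v_j\otimes y^*,\qquad v=v_j+\eta_ky.\]
Then $K(X)\subset F_{k-1}\subset\ker K$, and $\|K\|<\eps2^{-k}$ by \eqref{err}. Moreover,
\[(T_{k-1}+K-\lambda)v=\eta_k(T_{k-1}-\lambda)y.\]
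By Claim~\ref{classP}(iii), an arbitrarily small change of $K$ gives $T_k=T_{k-1}+K\in\PP$.

In both cases $(T_k-\lambda)v$ is as small as we wish. Using Claim~\ref{classP}(i), we form $F_k$ by adding eigenvectors of $T_k$ whose eigenvalues are distinct, new and in $\RU$. We choose them so that their span contains a vector within $1/k$ of $x_k$, and a vector $v_k$ which satisfies \eqref{err} and $\|v_k-v\|\le\eta_k$.

Let $T'=\lim T_k$. By Claim~\ref{classP}(i), $T'\in\PP$. For each $p=(\lambda,i)$, the vectors $v_k$ with $p_k=p$ converge to some $v^p\in\ker(T'-\lambda)$. This limit is within $1/50$ of the vectors $y$ and $v_k$ chosen at the first occurrence of $p$. Since $\dist(y,F_{k-1})\ge1/3$, the vectors $v^p$ are bounded and $1/4$-separated. So each of these kernels is infinite-dimensional.
\end{proof}

\subsection{Adding chains}

The chains of Claim~\ref{crit} correspond to shifts with weights of order $1/k$, which are not summable. To realize them in an arbitrary space we use Euclidean blocks, as Shkarin did in \cite{Sh1}.

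\begin{claim}\label{double}
Let $S\in\PP$, let $\ker(S-\lambda)$ be infinite-dimensional, and let $\beta>0$. Let $F$ be a finite-dimensional subspace containing a chain $u_0,\dots,u_{d-1}$ for $S-\lambda$ with $\|u_k\|\le\beta^{-k}k!$. There is a finite rank operator $K$ with
\[K|_F=0,\qquad \|K\|\le12\beta/\sqrt d,\qquad S+K\in\PP,\]
such that the chain extends to a chain $u_0,\dots,u_{2d-1}$ for $S+K-\lambda$ satisfying the same bounds.
\end{claim}

\begin{proof}
By Dvoretzky's theorem, there is an isomorphism $a$ from $\ell^2_d$ onto a subspace of $\ker(S-\lambda)\cap M(F)$ with $\|a\|\le1$ and $\|a^{-1}\|\le2$. By the Kadec--Snobar theorem, the image of this subspace in $X/F$ is the range of a projection of norm at most $\sqrt d$ (see \cite{AK} for both theorems). So $a$ has a left inverse $b:X\to\ell^2_d$ with $b|_F=0$ and $\|b\|\le6\sqrt d$.

Let $y_1,\dots,y_d$ be the images under $a$ of the unit vector basis, and let $y_1^*,\dots,y_d^*$ be the coordinates of $b$. Set $c=\beta^{1-d}(d-1)!$, $y_0=u_{d-1}/c$ and $w=\beta/d$. Define
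\[K=w\sum_{j=1}^dy_{j-1}\otimes y_j^*,\qquad u_{d-1+j}=cw^{-j}y_j\quad(1\le j\le d).\]
Then $\|K\|\le2w\|b\|\le12\beta/\sqrt d$, and the $u_k$ form a chain for $S+K-\lambda$. The bounds hold because $(d-1)!\,d^j\le(d-1+j)!$.

The span $G$ of the chain is $S$-invariant, and $K(X)\subset(S+K-\mu)G\subset G$ for every $\mu\in\C$. So a functional which vanishes on the range of $S+K-\mu$ vanishes on the range of $K$. It then vanishes on the range of $S-\mu$, and is zero. We conclude by Claim~\ref{classP}(ii).
\end{proof}

We now start from $T'$ and make successive finite rank perturbations inside $\PP$. Each of them vanishes on all the eigenvectors and chains chosen before it. The kernels of Claim~\ref{kernels} remain infinite-dimensional at each step.

At step $k$, Claim~\ref{classP}(i) gives finitely many unit eigenvectors of the current operator whose span is within $1/k$ of $x_k$. We take their eigenvalues in $\RU$ and different from the first $k$ terms of a fixed enumeration of $\RU$. Those with eigenvalue in $\Lambda_0$ are appended to a list, as chains with one term. We then apply Claim~\ref{double} to one chain of the list, if there is one, using $\beta=\eps2^{-i}/50$ for the $i$-th chain. We arrange that each chain is treated infinitely often.

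The perturbations devoted to one chain have total norm at most $\sum_{n\ge0}12\beta2^{-n/2}<41\beta$. So the operators converge to some $S$, with $S-T$ compact and $\|S-T\|<2\eps$. By Claim~\ref{classP}(i), $S\in\PP$.

The chosen eigenvectors span a dense subspace. Those with eigenvalue in $\Lambda_0$ are regular by construction. For $\lambda\in\RU\setminus\Lambda_0$, the range of $S-\lambda$ is closed and dense, so the others are regular too. Claim~\ref{crit} completes the proof.\qed

\section{Proof of Theorem~\ref{thmC}}

We first build an algebra $\A$ of functions on the circle, each of which takes only finitely many values of modulus $1$. We then build a space on which every operator is a strictly singular perturbation of a Toeplitz operator with symbol in $\A$.

The second part adapts the method of Gowers and Maurey \cite{GM}, with parameters in the style of \cite{AD}. Their theorem concerns algebras generated by spreads and does not cover $\A$, so we give the proof in full. The Hilbertian structure of $\A$ replaces their fixed point argument.

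\subsection{Construction of the algebra $\A$}

We use a Hilbertian version of the algebras of Dales and Davie \cite{DD}. The underlying curve is smooth but nowhere close to analytic, in the spirit of Zahorski \cite{Z}. Let
\[M_k=\prod_{j=1}^kj\log(j+e),\qquad \gamma(\theta)=e^{i\theta}+\sum_{n\ge1}N_n^{-2n-1/2}e^{iN_n\theta}.\]
The increasing integers $N_n$ satisfy $\sum N_n^{-1/2}\le1/2$, and a further growth condition is imposed in the proof of Claim~\ref{finite}. The function $\gamma$ is $C^\infty$, does not vanish, and satisfies $1/2\le|\gamma'|\le3/2$.

For a smooth $2\pi$-periodic function $f$, put $\partial f=f'/\gamma'$ and
\[\|f\|_\A^2=\sum_{k\ge0}(k+1)^2M_k^{-2}\|\partial^kf\|_{H^1}^2,\]
where $H^1$ is the Sobolev algebra of the circle. The functions of finite norm form a Hilbert space. They satisfy $\|fg\|_\A\le C\|f\|_\A\|g\|_\A$. Indeed, this follows from Leibniz's rule, Young's inequality and the estimates
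\[\binom kjM_jM_{k-j}\le M_k,\qquad \frac{k+1}{(j+1)(k-j+1)}\le\frac1{j+1}+\frac1{k-j+1}.\]

If $R$ is a rational function with no pole on the curve $\gamma$, then $\partial^k(R\circ\gamma)=R^{(k)}\circ\gamma$. So $R\circ\gamma$ has finite norm, by Cauchy's estimates. Let $\A$ be the closure of the set of these functions. A character of $\A$ sends $\gamma$ to some point $\gamma(\theta)$, so it is the evaluation at $\theta$. Hence every $f\in\A$ without zeros is invertible in $\A$.

\begin{claim}\label{finite}
If $(N_n)$ grows fast enough, every $f\in\A$ takes only finitely many values of modulus $1$.
\end{claim}

\begin{proof}
We first check, by Bang's argument \cite{Ba}, that $g\in\A$ is zero if all the $\partial^kg$ vanish at some point. We may assume that $|\partial^kg|\le M_k$ for all $k$. Say that $\theta$ is $n$-flat if $|\partial^kg(\theta)|\le e^{k-n}M_k$ for all $k$. Let $\mu_n=n\log(n+e)$. If $\theta$ is $n$-flat and $s=2|\theta'-\theta|$, repeated integration gives for $k<n$
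\[|\partial^kg(\theta')|\le\sum_{j=0}^{n-k}e^{k+j-n}M_{k+j}\frac{s^j}{j!}\le e^{k-n}M_k\exp(e\mu_ns).\]
So $\theta'$ is $(n-1)$-flat when $|\theta'-\theta|\le1/(2e\mu_n)$. Since $\sum1/\mu_n=\infty$, every point is $n$-flat for every $n$, and $g=0$.

Now let $f\in\A$ be non-constant, and suppose that the points where $|f|=1$ accumulate at $\theta_0$. We may assume that $f(\theta_0)=1$. Let $F_j=\partial^jf(\theta_0)/j!$ and $c_j=\gamma^{(j)}(\theta_0)/j!$. By the first paragraph, there is a least $r\ge1$ with $F_r\ne0$. The Taylor series of $|f|^2-1$ at $\theta_0$ vanishes. Thus, as formal series in the real variable $t$,
\[2\operatorname{Re}H(t)+|H(t)|^2=0,\qquad H(t)=\sum_{j\ge r}F_j\Big(\sum_{k\ge1}c_kt^k\Big)^j.\]
The coefficient of $t^r$ shows that $F_rc_1^r=i\tau$ with $\tau$ real and non-zero. For $k\ge2$, the coefficient of $t^{k+r-1}$ gives
\begin{equation}\label{formal}
2r\tau\operatorname{Im}(c_k/c_1)=P_{k,r}.
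\end{equation}
Here $P_{k,r}$ is a universal polynomial in $c_1,\dots,c_{k-1}$, $F_r,\dots,F_{k+r-1}$ and their conjugates. It has degree at most $2$ in the $F_j$. In each of its monomials, the indices of the factors $c_j$ and $\bar c_j$ add up to $k+r-1$.

Let $n\ge r$. We write $O(Y)$ for a quantity bounded by $C_fB_nY$, where $C_f$ does not depend on $n$, and $B_n$ depends only on $n,N_1,\dots,N_{n-1}$. We have $|F_j|\le C_fM_j$ for all $j$, and $c_j=O(1)$ for $j\le2n$. Moreover, for some $\sigma$ of modulus $1$,
\[c_{2n+1}=\frac{\sigma N_n^{1/2}}{(2n+1)!}+O(1),\qquad c_{2n+2}=\frac{i\sigma N_n^{3/2}}{(2n+2)!}+O(1).\]
Taking $k=2n+1$ in \eqref{formal} gives $\operatorname{Im}(\sigma/c_1)=O(N_n^{-1/2})$. For $k=2n+2$, a monomial contains at most one factor $c_{2n+1}$ or $\bar c_{2n+1}$. So $P_{k,r}=O(N_n^{1/2})$, which gives $\operatorname{Re}(\sigma/c_1)=O(N_n^{-1})$. Therefore
\[2/3\le|\sigma/c_1|\le C_fB_nN_n^{-1/2}.\]
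The final constants $B_n$ do not depend on $f$, so we can choose $N_n\ge(nB_n)^2$ by induction. The last inequality then fails for large $n$.
\end{proof}

\subsection{Construction of the space $X$}

Let $\B$ be the set of $f\in\A$ such that $\|fg\|_\A\le\|g\|_\A$ for all $g\in\A$. It is the unit ball of an equivalent norm on $\A$, it contains $1$, and it is stable under products. Since $\B$ is bounded in $C^3$, the number
\[\rho=\sum_{k\in\Z}(1+|k|)\sup_{f\in\B}|\hat f(k)|\]
is finite. The algebra $\A$ acts on $\ell^1(\Z)$ by $(fx)_n=\sum_k\hat f(k)x_{n+k}$.

We identify an interval $E\subset\Z$ with the corresponding coordinate projection. The range $\ran x$ is the smallest interval containing the support of $x$. We use the sign $<$ for successive intervals, vectors or functionals. For $f\in\B$ and any interval $E$,
\begin{equation}\label{comm}
\|fx\|_1\le\rho\|x\|_1,\qquad\|fx\|_\infty\le\rho\|x\|_\infty,\qquad\|Efx-fEx\|_1\le2\rho\|x\|_\infty.
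\end{equation}
Moreover, for each $\delta>0$ there is $d$ such that, if the interval $J$ contains the $d$-neighbourhood of $\ran x$, then
\begin{equation}\label{leak}
\|fx-Jfx\|_1\le\delta\|x\|_\infty\qquad\text{for all }f\in\B.
\end{equation}

Let $n_0=2$, and let $m_1\ge10\rho$ be an integer. For $j\ge1$, put $\alpha_j=1-1/\log_2(2n_{j-1})$, and choose integers $n_j$ and $m_{j+1}$ with
\begin{equation}\label{param}
n_j\ge j^{m_j},\qquad n_j^{\alpha_j}\le\frac{n_j}{m_j^2n_{j-1}},\qquad m_{j+1}=n_j^2.
\end{equation}
Note that $n_j\ge m_j^2$, and that $(2n_i)^{1-\alpha_j}\le2$ for $i<j$.

Call a functional \emph{rational} if it is non-zero, finitely supported and has coefficients in $\Q+i\Q$. Consider the finite sequences $(j;h_1,\dots,h_i)$, where $j$ is odd, $i\ge0$ and the $h$'s are rational. To each of them we assign an infinite set $\sigma(j;h_1,\dots,h_i)$ of even integers larger than $j$, in such a way that these sets are pairwise disjoint.

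Let $p$ be a norm on $\ell^1(\Z)$ with $\|\cdot\|_\infty\le p\le\rho\|\cdot\|_1$. Let $\G$ be the set of rational functionals $g$ with $|g|\le p$.
\begin{itemize}
\item For even $j$, a \emph{$j$-form} is a functional $m_j^{-1}(g_1+\dots+g_{n_j})$ with $g_1<\dots<g_{n_j}$ in $\G$.
\item For odd $j$, a \emph{$j$-special sequence} is a sequence $h_1<\dots<h_{n_j}$ in which each $h_i$ is a $j_i$-form for some $j_i\in\sigma(j;h_1,\dots,h_{i-1})$.
\end{itemize}
Define
\[|y|_j=\frac1{m_j}\sup\sum_{i=1}^{n_j}p(E_iy)\quad(j\text{ even}),\qquad |y|_j=\frac1{m_j}\sup\Big|\sum_{i=1}^{n_j}h_i(Ey)\Big|\quad(j\text{ odd}).\]
The first supremum is over intervals $E_1<\dots<E_{n_j}$. The second is over intervals $E$ and $j$-special sequences. In both cases $|y|_j\le\rho\|y\|_1/m_j$. Let
\[|y|=\max\big(\|y\|_\infty,\ \sup_j|y|_j\big),\qquad \Phi(p)(x)=\sup_{f\in\B}|fx|.\]
By \eqref{comm}, $\Phi$ is a non-decreasing self-map of the complete lattice of norms between $\|\cdot\|_\infty$ and $\rho\|\cdot\|_1$. By the Knaster--Tarski theorem it has a fixed point, which we denote by $\|\cdot\|$. From now on $p=\|\cdot\|$.

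We have $|x|\le\|x\|$, and $\|fx\|\le\|x\|$ for $f\in\B$. A $j$-form $h$ satisfies $|h(Ey)|\le|y|_j\le\|y\|$ for every interval $E$. Hence, for every $j$, odd or even,
\begin{equation}\label{dom}
|y|_j\le\frac1{m_j}\sup_{E_1<\dots<E_{n_j}}\sum_i\|E_iy\|.
\end{equation}
Since $|Ey|\le|y|$, \eqref{comm} gives $\|Ex\|\le\kappa\|x\|$ with $\kappa=3\rho^2$.

Let $X$ be the completion of $\ell^1(\N_0)$ for this norm. The unit vectors $(e_n)_{n\ge0}$ form a Schauder basis of $X$. Let $P$ be the projection onto the coordinates $n\ge0$. For $f\in\A$, the formula $T_fx=Pfx$ defines a bounded operator on $X$. The operator $T_{fg}-T_fT_g=Pf(I-P)g$ is compact on $X$, because $\sum_{n\ge0}\|(I-P)ge_n\|_1<\infty$. So $T_f$ is Fredholm whenever $f$ has no zero.

\subsection{Estimates on block sequences}

Let $\|x\|_{(N)}$ be the supremum of $\sum_{i\le N}\|E_ifx\|$ over $f\in\B$ and intervals $E_1<\dots<E_N$. A block sequence $(x_k)$ of $X$ is \emph{admissible} if $\|x_k\|_{(k)}\le1$ for all $k$. Subsequences of admissible sequences are admissible.

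\begin{claim}\label{exist}
Every block subspace of $X$ contains an admissible sequence with $\|x_k\|\ge1/4$.
\end{claim}

\begin{proof}
Fix $n$. Suppose that every average of $n$ successive vectors from the unit ball of the subspace has norm less than $1/2$. Then an average of $n^s$ successive unit vectors has norm less than $2^{-s}$. Take $j\ge n$ even and $s=m_j$. Since $n^s\le n_j$, such an average has norm at least $1/m_j$, a contradiction.

So some average $x$ of $n$ successive vectors of the unit ball has $\|x\|\ge1/2$. We have $\|x\|_\infty\le1/n$, so \eqref{comm} gives $\|E_ifx\|\le\|E_ix\|+2\rho^2/n$. Each $E_i$ cuts at most two of the $n$ vectors. Hence $\|x\|_{(N)}\le1+4N\kappa/n$, which is at most $2$ for large $n$. We use the vectors $x/2$.
\end{proof}

A finite block sequence $(x_k)$ is a \emph{rapidly increasing sequence} (RIS) with indices $s_1<s_2<\cdots$ if there are successive intervals $J_k\supset\ran x_k$ such that, for all $k$ and all $f\in\B$,
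\[\|x_k\|_{(n_{s_k})}\le1,\qquad\rho^2\sum_{l<k}\|x_l\|_1\le m_{s_k},\qquad\rho\|fx_k-J_kfx_k\|_1\le2^{-k}.\]
By \eqref{leak}, we obtain a RIS whenever we choose each term far enough along an admissible sequence. The sequence used may vary from one term to the next.

Fix a RIS and $f\in\B$. For an interval $I$ of indices, write $x_I=\sum_{k\in I}x_k$. Clearly $\|fx_I\|_\infty\le2$. Given $j$, let $I'=\{k\in I:s_k\ge j\}$. The last $k$ with $s_k<j$ contributes at most $1$ to $|fx_I|_j$. By the second condition, the earlier ones contribute at most $1$ in total. With \eqref{dom}, this gives
\begin{equation}\label{R1}
|fx_I|_j\le2+|fx_{I'}|_j\le2+\#I/m_j.
\end{equation}

Next, let $E_1<\dots<E_N$, and suppose that $\|x_k\|_{(N)}\le1$ for all $k\in I$. Let $I_i=\{k\in I:J_k\subset E_i\}$. Then
\begin{equation}\label{R2}
\sum_{i\le N}\|E_ifx_I\|\le\sum_{i\le N}\|x_{I_i}\|+\min(2N,\#I)+2.
\end{equation}
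Indeed, at most $2N$ intervals $J_k$ meet some $E_i$ without being contained in it, and each of the corresponding vectors contributes at most $1$. For any other $k$, we replace $E_ifx_k$ by $fx_k$ if $k\in I_i$ and by $0$ otherwise. The total error for this $k$ is at most $2\rho\|fx_k-J_kfx_k\|_1\le2^{1-k}$. Finally, $\|fx_{I_i}\|\le\|x_{I_i}\|$.

\begin{claim}\label{upper}
Let $(x_k)$ be a RIS, $j_0\ge1$ and $\delta>0$. Suppose that $|fx_I|_j\le\delta\,\#I+2$ for all $j\ge j_0$, all $f\in\B$ and all intervals $I$. Then, for every interval $I$,
\[\|x_I\|\le\delta\,\#I+6(\#I)^{\alpha_{j_0}}.\]
\end{claim}

\begin{proof}
Let $\alpha=\alpha_{j_0}$. Let $C\ge0$ be the least constant such that $\|x_I\|\le\delta\,\#I+C(\#I)^\alpha$ for all $I$. Let $j<j_0$ and $I\ne\emptyset$. We use \eqref{R1} and \eqref{dom}, then \eqref{R2} for $I'$ with $N=n_j$. By concavity and the bound $(2n_j)^{1-\alpha}\le2$,
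\[|fx_I|_j\le2+\frac{\delta\,\#I+(2C+4)(\#I)^\alpha}{m_j}\le\delta\,\#I+\Big(3+\frac C2\Big)(\#I)^\alpha.\]
The same bound holds for $j\ge j_0$ and for $\|fx_I\|_\infty$. Hence $C\le3+C/2$.
\end{proof}

By \eqref{R1}, every RIS therefore satisfies
\begin{equation}\label{R3}
\|x_I\|\le\#I/m_j+6(\#I)^{\alpha_j}\qquad\text{for every }j.
\end{equation}
So every subsequence of an admissible sequence has averages of arbitrarily small norm. It follows that admissible sequences are weakly null.

\begin{claim}\label{exact}
Let $j$ be even, let $x_1,\dots,x_{n_j}$ be a RIS with $s_1\ge j$, and let $z=\frac{m_j}{2n_j}\sum x_k$. Then $\|z\|_{(n_{j-1})}\le1$. Moreover $|fz|_i\le2/\min(m_i,m_j)$ for all $i\ne j$ and all $f\in\B$.
\end{claim}

\begin{proof}
By \eqref{R2}, \eqref{R3} and \eqref{param},
\[\Big\|\sum x_k\Big\|_{(n_{j-1})}\le\frac{n_j}{m_j}+10n_{j-1}n_j^{\alpha_j}\le\frac{2n_j}{m_j}.\]
This gives the first assertion and, by \eqref{dom}, the case $i<j$. For $i>j$, \eqref{R1} gives $|fz|_i\le3m_j/(2n_j)\le2/m_j$.
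\end{proof}

\subsection{The operators on $X$}

Fix an operator $T$ on $X$. For $\ell\in\A^*$, let $\|\ell\|=\sup_{f\in\B}|\ell(f)|$. A \emph{test sequence} consists of an admissible sequence $(x_k)$ and successive functionals $g_k\in\G$, supported in $\N_0$, such that
\begin{itemize}
\item the numbers $g_k(Tx_k)$ converge to some $t\in\C$;
\item the functionals $\ell_k:f\mapsto g_k(fx_k)$, which have norm at most $1$, converge weakly to some $\ell\in\A^*$.
\end{itemize}
Let $\Sigma$ be the set of all pairs $(\ell,t)$ obtained in this way.

\begin{claim}\label{key}
Every $(\ell,t)$ in the convex hull of $\Sigma$ satisfies $|t|\le\|T\|\,\|\ell\|$.
\end{claim}

\begin{proof}
By density we may assume that $(\ell,t)$ is the arithmetic mean of $q$ elements of $\Sigma$, with repetitions allowed. Fix corresponding test sequences and $\eps>0$.

\emph{First step.} For every large even $j$, we find a vector $z$ as in Claim~\ref{exact} and a $j$-form $h$ such that
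\begin{equation}\label{pair}
|h(Tz)-t/2|\le\eps,\qquad\sup_{f\in\B}|h(fz)|\le\|\ell\|/2+\eps.
\end{equation}
Pick $n_j$ pairs $(x_k,g_k)$ cyclically from the $q$ test sequences. Let $(\ell^{(k)},t^{(k)})$ be the limit of the sequence that provides the $k$-th pair. Choosing each pair far enough, we can ensure the following.
\begin{itemize}
\item The $x_k$ form a RIS with $s_1\ge j$, and the $g_k$ are successive.
\item $|g_k(Tx_k)-t^{(k)}|\le1/n_j$.
\item For $k\ne l$ and $f\in\B$, the numbers $|g_k(Tx_l)|$ and $|g_k(fx_l)|$ are at most $1/n_j^2$. This uses \eqref{leak} and the fact that admissible sequences are weakly null.
\item In the Hilbert space $\A^*$, the pairwise inner products of the vectors $\ell_k-\ell^{(k)}$ have modulus at most $1/n_j$.
\end{itemize}
Let $z=\frac{m_j}{2n_j}\sum x_k$ and $h=\frac1{m_j}\sum g_k$. Then $h(Tz)=t/2+O(1/n_j)$, and $h(fz)=\ell(f)/2+O(n_j^{-1/2})$ uniformly on $\B$. This proves \eqref{pair}. For a fixed $j$, we can also take $z$ and $h$ supported as far out as we like, and make finitely many given functionals arbitrarily small on $Tz$.

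\emph{Second step.} Let $j$ be odd and large. We choose successively $n_j$ pairs $(z_k,h_k)$ as in the first step, where $h_k$ is a $j_k$-form and $j_k\in\sigma(j;h_1,\dots,h_{k-1})$. We take the $j_k$ large enough and the pairs far enough apart. Then $(h_k)$ is $j$-special, $(z_k)$ is a RIS with indices $j_k-1$, and $|h_i(Tz_k)|\le\eps/n_j$ for $i\ne k$. Hence
\begin{equation}\label{low}
\Big\|T\sum z_k\Big\|\ge\frac1{m_j}\Big|\sum_{i,k}h_i(Tz_k)\Big|\ge\frac{n_j}{m_j}\Big(\frac{|t|}2-2\eps\Big).
\end{equation}

To bound $\|\sum z_k\|$, let $(h_i')$ be any $j$-special sequence, with indices $j_i'$. Let $f\in\B$, and let $E$ and $I$ be intervals. We estimate the sum of the numbers $|h_i'(Efz_k)|$ over $i\le n_j$ and $k\in I$.

By Claim~\ref{exact}, a term with $j_i'\ne j_k$ is at most $2/m_{j+1}=2/n_j^2$. These terms contribute at most $2$ in total.

If $j_i'=j_k$, the disjointness of the sets $\sigma(\cdot)$ forces $i=k$ and $h_l'=h_l$ for all $l<k$. The last such $k$ contributes at most $1$. For the others we have $h_k'=h_k$. The corresponding term is at most $\|\ell\|/2+\eps$ if $\ran h_k\subset E$, and it is $0$ if $\ran h_k$ misses $E$. At most two values of $k$ remain, and each contributes at most $1$. Therefore
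\[|fz_I|_j\le\frac{(\|\ell\|/2+\eps)\#I+5}{m_j}.\]

Together with \eqref{R1} for the indices larger than $j$, this shows that Claim~\ref{upper} applies with $j_0=j$ and $\delta=(\|\ell\|/2+\eps)/m_j+1/m_{j+1}$. By \eqref{param},
\[\Big\|\sum z_k\Big\|\le\frac{n_j}{m_j}\Big(\frac{\|\ell\|}2+\eps+\frac7{m_j}\Big).\]
We compare this with \eqref{low}, and let $j\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{claim}\label{few}
There is $f\in\A$ such that $T-T_f$ is strictly singular.
\end{claim}

\begin{proof}
The set $\Sigma$ is stable under multiplication by scalars of modulus $1$. So the inequality of Claim~\ref{key} holds on its linear span. This span is thus the graph of a bounded linear functional on a subspace of $\A^*$. By the Hahn--Banach theorem and reflexivity, there is $f\in\A$ with $t=\ell(f)$ for all $(\ell,t)\in\Sigma$.

Suppose that $S=T-T_f$ is not strictly singular. Then $S$ is bounded below on a block subspace. By Claim~\ref{exist}, there is an admissible sequence with $\inf\|Sx_k\|>0$. The sequence $(Sx_k)$ is weakly null, and the interval projections are uniformly bounded. So, after passing to a subsequence, we find successive $g_k\in\G$, supported in $\N_0$, with $\inf|g_k(Sx_k)|>0$. A further subsequence is a test sequence. Its limit satisfies $t-\ell(f)=\lim g_k(Sx_k)\ne0$, a contradiction.
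\end{proof}

\subsection{The chaotic operators on $X$}

We first exhibit one. Since $\hat\gamma(k)=0$ for $k\le0$, the operator $T_\gamma$ maps $e_n$ into the span of $e_0,\dots,e_{n-1}$, and $T_\gamma T_{1/\gamma}=I$. Take $c>\|T_{1/\gamma}\|$, and let $R=cT_\gamma$ and $V=T_{1/\gamma}/c$. Let $x$ and $y$ be finitely supported. For large $n$ we have $R^n(x+V^ny)=y$, and the vector $\sum_{k\ge0}V^{kn}x$ is periodic for $R$. Both $x+V^ny$ and this periodic vector tend to $x$. So $R$ is chaotic.

Now let $T$ be any chaotic operator on $X$, and let $f$ be given by Claim~\ref{few}. By Claim~\ref{finite}, the set $\Lambda$ of roots of unity in the range of $f$ is finite. For $\lambda\in\RU\setminus\Lambda$, the operator $T-\lambda$ is a strictly singular perturbation of the Fredholm operator $T_{f-\lambda}$. So it is Fredholm \cite[Section 2.c]{LT}. Its range is dense, so it is onto.

Every eigenvector $u$ for such a $\lambda$ therefore has a chain with $\|u_k\|\le C^k$. These eigenvectors span a dense subspace by Claim~\ref{classP}(i). By Claim~\ref{crit}, $T$ is frequently hypercyclic and mixing.

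Finally, for $\zeta$ close to $\lambda$, the vector $\sum_k(\zeta-\lambda)^ku_k$ is an eigenvector for $\zeta$ which is close to $u$. So $T$ has spectral radius larger than $1$, and a dense set of orbits converging to $0$. By \cite[Corollary 31]{BBMP}, these two properties imply that $T$ is distributionally chaotic.\qed

\section{Conclusion and remarks}

For complex separable Banach spaces, the situation is now the following.
\begin{itemize}
\item A space with a chaotic operator always has one which is also frequently hypercyclic.
\item A splittable space also has one which is neither $\U$-frequently hypercyclic nor distributionally chaotic.
\item Some space has chaotic operators, but none of the latter kind.
\end{itemize}

Theorem~\ref{thmA}(a) also extends the example of \cite{EEM} to every splittable space. The weights $(a_n)$ considered there are non-decreasing, and $v_n=a_n/\sum_{j<n}a_j$ decreases to $0$. Cut the integers into consecutive intervals, the one starting at $n$ having length $\lceil1/v_n\rceil$. On each interval the weights vary by a bounded factor, and their sum is at most a bounded multiple of the sum of all earlier weights. So, if $L$ grows slowly enough, a dense orbit visits each ball along a set of weighted upper density $0$.

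The operator of Theorem~\ref{thmA} is the time-one map of the uniformly continuous group $(e^{tA})$. Since $\|e^{tA}x\|$ is comparable to $\|T^{\lfloor t\rfloor}x\|$, we also obtain chaotic $C_0$-semigroups which are neither frequently hypercyclic nor distributionally chaotic. We have not shown that our operator can be taken mixing, as the one in \cite{GMM} is.

We do not have an exact characterization of the spaces in Problem~\ref{pb1}. Splittability is sufficient. In the other direction, the argument at the end of Section~4 shows that the essential spectrum of any operator as in Problem~\ref{pb1} contains infinitely many roots of unity.

\begin{question}
Suppose that $X$ supports a chaotic operator whose spectrum lies in the unit circle. Does $X$ support a chaotic operator which is not frequently hypercyclic?
\end{question}

Theorem~\ref{thmB} also suggests the converse problem.

\begin{question}
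Does every Banach space with a frequently hypercyclic operator support a chaotic operator?
\end{question}

\end{document}
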